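\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{geometry, hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ff}{\mathcal F}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cla}{Claim}
\newtheorem{pro}{Problem}

\title{Intersecting families of simplices\\ beyond the first selection lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of simplices is {\it intersecting} if every two members share an interior point. The simplices spanned by $n$ points in $\R^d$ that surround a fixed point form such a family, and no density above $(d+1)!/(d+1)^{d+1}$ can be guaranteed in this way. We prove that, for every $d\ge 2$, every large point set in general position spans an intersecting family whose density exceeds this value by a positive constant. In the plane, the density that can be guaranteed lies strictly between $2/9$ and $0.23$. The proof uses an inverse theorem for the first selection lemma.
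\end{abstract}

Let $P$ be a set of $n$ points in $\R^d$ in general position, meaning that no hyperplane contains $d+1$ of them. We call a family of $d$-simplices with vertices in $P$ {\em intersecting} if any two of its members have a common interior point, and {\em trivial} if all of them do. Let $f_d(n)$ be the largest number such that every such $P$ spans an intersecting family of $f_d(n)$ simplices. We ask whether trivial families account for $f_d(n)$.

\paragraph{Background.}
Trivial families are the subject of the first selection lemma. Put
\[c_d:=\frac{(d+1)!}{(d+1)^{d+1}},\qquad\text{so that } c_2=\frac29 .\]
Boros and F\"uredi \cite{boros} showed that every planar set spans a trivial family of density $\frac29-o(1)$. B\'ar\'any \cite{barany} obtained a positive density in every dimension, and Gromov \cite{gromov} improved the constant by a topological method. Bukh, Matou\v sek and Nivasch \cite{bmn} constructed sets in which all trivial families have density at most $c_d+o(1)$. Norin has recently obtained the sharp asymptotic constant (we know this work only through its mention in \cite[Section 7]{tverberg}).

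The Erd\H os--Ko--Rado theorem \cite{ekr} and its many relatives say that pairwise intersection allows no larger families than a common point does. Frankl, Holmsen and Kupavskii \cite{fhk} began the study of this question for triangles. They proved that for points in convex position the largest intersecting family has density $\frac14+o(1)$, and they asked for the maximum and the minimum of this density over all planar sets. F\"uredi, Mubayi, O'Neill and Verstra\"ete \cite{fmov} showed that the maximum is $\frac14+o(1)$. The minimum is $f_2(n)/\binom n3$. A construction of Janzer, reported in \cite{fhk} without a numerical value, bounds it away from $\frac14$. As far as we know, the only lower bounds on $f_d(n)$, in any dimension, have been those given by trivial families.

\paragraph{Results.}
On the line every intersecting family is trivial, by Helly's theorem. Our main result shows that in every higher dimension pairwise intersection is strictly cheaper than a common point.

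\begin{thm}\label{main}
For every $d\ge2$ there is $\varepsilon_d>0$ such that, for $n$ large enough, every set of $n$ points in general position in $\R^d$ spans an intersecting family of at least
\[\Big(\frac{(d+1)!}{(d+1)^{d+1}}+\varepsilon_d\Big)\binom n{d+1}\]
simplices.
\end{thm}

In particular, the Erd\H os--Ko--Rado phenomenon fails for every point set that is nearly extremal for the first selection lemma. In the plane we also give an explicit upper bound.

\begin{thm}\label{plane}
For $n$ large enough, $\big(\frac29+\varepsilon_2\big)\binom n3\le f_2(n)<0.23\binom n3$.
\end{thm}

We do not determine the exact constant, even for $d=2$, and the $\varepsilon_d$ given by our proof is very small.

It is convenient to work with measures. By a {\em measure} we mean an absolutely continuous probability measure on $\R^d$ with bounded support. We put $m:=d+1$ and identify a simplex with the $m$-tuple of its vertices. From now on, a simplex {\em contains} a point if the point lies in its interior. The {\em depth} $D(x,\mu)$ is the $\mu^m$-measure of the set of simplices containing $x$.

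Given a partition $\R^d=A_1\cup\dots\cup A_m$, a simplex is {\em rainbow} if it has one vertex in each part. We say that the pair $(x,\mu)$ is {\em $\gamma$-clustered} if there is a measurable partition such that $|\mu(A_i)-\frac1m|\le\gamma$ for all $i$ and the simplices in $A_1\times\dots\times A_m$ that do not contain $x$ have measure at most $\gamma$. The first step towards Theorem~\ref{main} is an inverse theorem.

\begin{thm}\label{inverse}
For all $d\ge2$ and $\gamma>0$ there is $\delta>0$ with the following property. If $\mu$ is a measure with $D(x,\mu)\le c_d+\delta$ for all $x$, then $(x,\mu)$ is $\gamma$-clustered for some $x$.
\end{thm}

The proof of Theorem~\ref{inverse} includes a proof that $c_d$ is the sharp constant in the first selection lemma. We claim no novelty for that statement, and this part may overlap with Norin's work. The second step is to enlarge the family of rainbow simplices, which gives the continuous form of Theorem~\ref{main}.

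\begin{thm}\label{cont}
For every $d\ge2$ there is $\varepsilon>0$ such that every measure $\mu$ admits a measurable intersecting family $\ff$ with $\mu^m(\ff)\ge c_d+\varepsilon$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
Two simplices spanned by $P$ have disjoint interiors if and only if some hyperplane through $d$ of their vertices weakly separates them. This depends only on the orientations of the $m$-tuples of $P$. Surround the points of $P$ by congruent disjoint balls, so small that moving the points within them changes no orientation. Apply Theorem~\ref{cont} to the uniform measure on these balls, and choose a random point in each ball. Since $m$ random points fall into distinct balls with probability $1-O(1/n)$, the expected fraction of the simplices on the chosen points that belong to $\ff$ is at least $c_d+\varepsilon-O(1/n)$. The corresponding simplices spanned by $P$ form an intersecting family.
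\end{proof}

Theorems~\ref{inverse} and~\ref{cont} are proved in Sections~\ref{sinv} and~\ref{scont}, and the upper bound in Theorem~\ref{plane} in Section~\ref{splane}.

\section{Proofs}

Implicit constants depend only on $d$. We use three standard facts.

{\em Exchange.} For fixed $x$ and almost every set of $m+1$ points, either none or exactly two of the simplices they span contain $x$. Indeed, the representations of $x$ as a convex combination of the points form a segment, if there are any, and each endpoint has exactly one zero coefficient.

{\em Centerpoints} \cite{rado}. Every Borel probability distribution on $\R^d$ has a {\em centerpoint}, that is, a point such that every closed halfspace containing it has mass at least $1/(d+1)$.

{\em Centerpoints are deep} (cf.\ \cite{wagner}). There is $b=b(d)>0$ such that $D(z,\mu)\ge b$ for every centerpoint $z$ of a measure $\mu$. Indeed, by the $\varepsilon$-net theorem \cite{hw}, a sample of $N=N(d)$ points meets all closed halfspaces of measure at least $1/m$ with probability at least $\frac12$. Its convex hull then covers $z$, so by Carath\'eodory's theorem we may take $b=\frac12\binom Nm^{-1}$.

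\subsection{Proof of Theorem~\ref{inverse}}\label{sinv}

We let the measure depend on $x$ and try to lower all depths at once by reweighting. Since $x$ has only $d$ degrees of freedom, this can be obstructed only at a critical point with at most $d$ directions of descent, and we show that such critical points are clustered. The min-max viewpoint comes from Gromov \cite{gromov}, and the use of the index is modelled on Simons' theorem on minimal submanifolds of spheres \cite{simons}.

Let $\mathbf 1_x$ be the indicator of the simplices containing $x$. For a point $x$ and a measure $\lambda$, put $D=D(x,\lambda)$ and
\[g(p)=\int\mathbf 1_x(p,\cdot)\,d\lambda^{d}-D,\qquad K(p,q)=\int\mathbf 1_x(p,q,\cdot)\,d\lambda^{d-1}.\]
We regard $K$ as a compact self-adjoint operator on $L^2(\lambda)$ and put $K^0=\Pi K\Pi$, where $\Pi$ is the projection onto the functions of mean zero. Since $0\le K\le1$, we have $\|K^0f\|_\infty\le2\|f\|$, where $\|\cdot\|$ is the $L^2$-norm. Call $(x,\lambda)$ {\em $\varepsilon$-critical} if $D\ge b/2$, $\|g\|\le\varepsilon$, and $K^0$ has at most $d$ eigenvalues below $-\varepsilon$, counted with multiplicity.

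\begin{cla}\label{rigid}
For every $\gamma>0$ there is $\varepsilon>0$ such that every $\varepsilon$-critical pair is $\gamma$-clustered.
\end{cla}

\begin{proof}
Consider a sequence of $\varepsilon$-critical pairs with $\varepsilon\to0$. It is enough to show that a subsequence is $o(1)$-clustered. Let $\theta_1\le\theta_2\le\cdots$ be the negative eigenvalues of $K^0$, followed by zeros if there are finitely many. We first show that
\begin{equation}\label{trace}
\theta_1+\dots+\theta_d\le -D+o(1).
\end{equation}

Let $h_1,\dots,h_N$ be independent hyperplanes, each spanned by $x$ and $d-1$ random points. If a simplex with vertices $p,q$ contains $x$, then the hyperplane through $x$ and the other vertices separates $p$ from $q$. So $K(p,q)$ is at most the probability that $h_1$ separates $p$ from $q$. The hyperplanes form at most $(N+1)^d$ cells, so the cell of a random point has entropy at most $d\log_2(N+1)$. By the chain rule, for some $k<N$ we can fix $h_1,\dots,h_k$ so that
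\[\sum_C\lambda(C)\,\E H(s_C)\le\frac{d\log_2(N+1)}N .\]
Here $C$ runs over the cells of $h_1,\dots,h_k$ of positive measure, $s_C$ is the fraction of $C$ on one side of $h_{k+1}$, and $H$ is the binary entropy. As $2s(1-s)\le H(s)$, the same bound holds for $\sum_C\lambda(C)^{-1}\iint_{C\times C}K$. This is the trace of $K$ compressed to the functions that are constant on the cells. The constant function contributes $D$ to this trace. The functions of mean zero contribute at least $\theta_1+\dots+\theta_d-(N+1)^d\varepsilon$. Letting $N\to\infty$ slowly, we get \eqref{trace}.

Next, let $f$ be a unit eigenfunction of $K^0$ with eigenvalue $\theta<0$. Then $\|f\|_\infty\le2/|\theta|$, and
\begin{equation}\label{square}
0\le\frac1m\int\mathbf 1_x\cdot\Big(\sum_{i=1}^m f(p_i)\Big)^2d\lambda^m=\int f^2(D+g)\,d\lambda+d\theta\le D+\frac{2\varepsilon}{|\theta|}-d|\theta|.
\end{equation}
Hence $|\theta|\le D/d+o(1)$, and \eqref{trace} forces $\theta_i=-D/d+o(1)$ for all $i\le d$. Let $\Phi\colon\R^d\to\R^d$ be the map whose coordinates are the corresponding orthonormal eigenfunctions. It is uniformly bounded, because $D\ge b/2$. For a simplex $T=(p_1,\dots,p_m)$ write $\Phi(T)=\sum_i\Phi(p_i)$. By \eqref{square},
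\[\int\mathbf 1_x(T)\,|\Phi(T)|^2\,d\lambda^m=o(1).\]

Choose $T$ at random, conditioned on containing $x$, and choose an independent point $p$. By exchange, there is a unique $i=i(T,p)$ such that the simplex $T'$ obtained by replacing $p_i$ with $p$ contains $x$. The densities of $T$ and $T'$ are at most $(m/D)\mathbf 1_x$, so both $\Phi(T)$ and $\Phi(p)-\Phi(p_i)=\Phi(T')-\Phi(T)$ are $o(1)$ in mean square. We can therefore fix $T$ so that the vectors $u_i=\Phi(p_i)$ and the sets $A_i=\{p: i(T,p)=i\}$ satisfy
\[\sum_iu_i=o(1),\qquad \sum_i\int_{A_i}|\Phi-u_i|^2\,d\lambda=o(1).\]
Pass to a subsequence along which the $u_i$ and the $\alpha_i=\lambda(A_i)$ converge. The limits satisfy $\sum u_i=0$, $\sum\alpha_iu_i=0$ and $\sum\alpha_iu_iu_i^{\top}=\mathrm{Id}$. So the $d+1$ limit vectors span $\R^d$, and $\sum u_i=0$ is their only linear dependence up to scaling. It follows that $\alpha_i\to1/m$. It also follows that a sum of $m$ of these vectors vanishes only if each occurs once. Hence the simplices that contain $x$ and are not rainbow have measure $o(1)$.

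Finally, let $\pi$ be the probability that a random simplex of $A_1\times\dots\times A_m$ contains $x$. It is bounded away from $0$, as $D\ge b/2$. Suppose that such a simplex contains $x$, but no longer does after one vertex is resampled within its part. By exchange, the $m+1$ points involved span a simplex that contains $x$ and is not rainbow. So this event has probability $o(1)$. Resampling all vertices one after another gives $\pi(1-\pi)=o(1)$, and thus $\pi\to1$.
\end{proof}

Fix a measure $\mu$ and a closed ball $X$ containing its support. A {\em field} is a family of measures $\lambda_x=\rho_x\mu$, $x\in X$, such that the densities $\rho_x$ lie between two positive constants and depend continuously on $x$ in $L^2(\mu)$. The map $x\mapsto\mathbf 1_x$ is continuous in $L^2(\mu^m)$, so $D(x,\lambda_x)$ is continuous. We call its maximum the {\em height} of the field.

Every field has height at least $b$. Indeed, the centerpoints of $\lambda_x$ form a nonempty convex subset of $X$, and this correspondence has a closed graph. By Kakutani's fixed point theorem, some $x$ is a centerpoint of $\lambda_x$.

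\begin{cla}\label{descent}
For every $\varepsilon\in(0,1)$ there is $\eta=\eta(\varepsilon,d)>0$ with the following property. If a field has no $\varepsilon$-critical pair $(x,\lambda_x)$, then there is a field whose height is smaller by at least $\eta$.
\end{cla}

\begin{proof}
Identify $L^2(\lambda_x)$ with $L^2(\mu)$ through multiplication by $\sqrt{\rho_x}$. Then the function $g_x$ and the operator $K^0_x$ of the pair $(x,\lambda_x)$ are continuous in $x$. So is the positive semidefinite operator $A_x=\varphi(K_x^0)$, where $\varphi(\theta)=\max(0,-\varepsilon-\theta)$. Its range is spanned by the eigenfunctions with eigenvalues below $-\varepsilon$. By assumption, it has rank at least $d+1$ on the compact set
\[X_0=\{x\in X: D(x,\lambda_x)\ge b/2,\ \|g_x\|\le\varepsilon\}.\]

Let $t>0$ be small in terms of $\varepsilon$ and $d$. There is a continuous map $x\mapsto y_x$ with $\|y_x+g_x\|\le t^2$ on $X$ and $A_xy_x\ne0$ on $X_0$. To construct it, start from $y_x=-g_x$. Each point of $X_0$ has a compact neighbourhood on which $J^*A_xJ$ is invertible, for some fixed linear map $J\colon\R^{d+1}\to L^2(\mu)$. On this neighbourhood, $x\mapsto(J^*A_xJ)^{-1}J^*A_xy_x$ is a continuous map from a subset of $\R^d$ to $\R^{d+1}$. It can be made to avoid $0$ by adding an arbitrarily small continuous $e(x)$: approximate it by a smooth map, whose image is a null set, and translate. Extend $e$ to $X$, keeping it small, and add $Je(x)$ to $y_x$. Do this for finitely many neighbourhoods covering $X_0$, with each change small enough to preserve the earlier ones.

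Put $u_x=A_xy_x/\max(\|A_xy_x\|,a)$, where $a>0$ is a lower bound for $\|A_xy_x\|$ on $X_0$. We now drop the subscript $x$ and work in $L^2(\lambda)$. The function $u$ has mean zero, and $\|u\|\le1$ with equality on $X_0$. Since $u$ lies in the range of $A$ and $\langle y,u\rangle\ge0$, we have
\[\|u\|_\infty\le2/\varepsilon,\qquad\langle u,Ku\rangle\le-\varepsilon\|u\|^2,\qquad\langle g,u\rangle\le t^2 .\]
Let $f=tu-t^2g$. For small $t$ we have $|f|\le\frac12$, so the measures $\lambda'=(1+f)\lambda$ form a field, and
\begin{align*}
D(x,\lambda')&=D+m\langle g,f\rangle+\tbinom m2\langle f,Kf\rangle+O(\|f\|^3)\\
&\le D-t^2\big(\|g\|^2+\varepsilon\|u\|^2\big)+O(t^3).
\end{align*}
Where $D\ge b/2$, either $\|g\|>\varepsilon$ or $\|u\|=1$, so the depth drops by at least $\eta:=\varepsilon^2t^2/2$. Elsewhere the new depth is at most $b/2+O(t^3)\le b-\eta$. Since the old height is at least $b$, the claim follows.
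\end{proof}

We deduce that {\em every field has height at least $c_d$}. Fix $\gamma>0$, take $\varepsilon$ from Claim~\ref{rigid}, and apply Claim~\ref{descent} as long as possible. Heights are positive, so we reach a field of no greater height that has an $\varepsilon$-critical pair. This pair is $\gamma$-clustered, so its depth is at least $c_d-O(\gamma)$. Now let $\gamma\to0$.

To prove Theorem~\ref{inverse}, take $\varepsilon$ and $\eta$ for the given $\gamma$ and put $\delta=\eta/2$. If no pair $(x,\mu)$ were $\gamma$-clustered, then Claim~\ref{descent} would turn the constant field $\lambda_x=\mu$ into a field of height at most $c_d+\delta-\eta<c_d$, which is impossible. \qed

\subsection{Proof of Theorem~\ref{cont}}\label{scont}

The idea is as follows. We move the deep point along a short segment, so that a small set $G$ of points passes from the role of the first cluster to that of the second. In a trivial family a point of $G$ plays only one of the two roles. In an intersecting family it can play both at once, and this creates new simplices.

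We choose a large integer $L=L(d)$ and then a small $M=M(d,L)>0$. Let $\delta\le M^2$ be given by Theorem~\ref{inverse} for $\gamma=M^2$. If some point has depth above $c_d+\delta$, we take the trivial family. So we may assume that
\begin{equation}\label{low}
D(w,\mu)\le c_d+M^2\quad\text{for all } w,
\end{equation}
and that $(x,\mu)$ is $M^2$-clustered, with parts $A_1,\dots,A_m$.

Let $z_i$ be a centerpoint of the normalized restriction of $\mu$ to $A_i$. If $d$ vertices of a simplex are fixed, then the positions of the last vertex for which the simplex contains a given point form an open convex set. So if a simplex with vertex $z_i$ does not contain a point, this remains true when $z_i$ is replaced by any point of some closed halfspace containing $z_i$. Replacing vertices one at a time, we see that $(z_1,\dots,z_m)$ contains $x$. Otherwise a fraction $m^{-m}$ of $A_1\times\dots\times A_m$ would not contain $x$.

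Using rescaled barycentric coordinates, embed $\R^d$ as an affine hyperplane in $\R^m$ so that $x=(1,\dots,1)$ and $z_i$ is a positive multiple of the basis vector $e_i$. Positive multiples of a vector represent the same point. For a tuple $T$, let $T^\circ$ be the cone of combinations of its members with positive coefficients. A nondegenerate simplex $T$ contains $w$ if and only if $w\in T^\circ$.

For a positive vector $w$, the {\em type} of a point $p$ at $w$ is the index $i$ maximizing $p_i/w_i$. This maximum is positive, and we ignore the null set of points for which there is a tie. Let $S_i(w)$ be the set of points of type $i$ at $w$. Then $p\in S_i(w)$ if and only if $(z_1,\dots,z_m)$, with $z_i$ replaced by $p$, contains $w$. By the replacement argument, for $p\in A_i\setminus S_i(x)$ at least a fraction $m^{-d}$ of the rainbow simplices with vertex $p$ do not contain $x$. Hence $\mu(A_i\triangle S_i(x))=O(M^2)$.

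For $r\ge0$, let $U$ be the set of points whose second largest coordinate is at least $e^{-r}$ times the largest. Its measure is continuous in $r$ and is $0$ for $r=0$. Its limit as $r\to\infty$ is at least $\mu(S_1(x)\cap\{p_2>0\})\ge m^{-2}-O(M^2)$, because $z_1$ is a centerpoint. So we can fix $r$ with $\mu(U)=M$. Put
\[W=\{w>0: w_i\le e^rw_j\text{ for all }i,j\},\qquad B_i=S_i(x)\setminus U.\]
For every $w\in W$ we have $B_i\subset S_i(w)\subset B_i\cup U$, and these sets have measure $\frac1m+O(M)$. Every closed halfspace containing $z_i$ meets $B_i$ in measure at least $1/(2m^2)$. With $\kappa=(2m^2)^{-m}$, the replacement argument now gives the following.
\begin{itemize}
\item[(R)] Suppose that a simplex does not contain $w$, and replace some vertices $z_i$ of it by independent random points of sets containing the respective $B_i$. Then, with probability at least $\kappa$, the result does not contain $w$.
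\end{itemize}

The next claim says that types describe the simplices containing $w$ with an error much smaller than $M$.

\begin{cla}\label{types}
For every $w\in W$, a random simplex of $S_1(w)\times\dots\times S_m(w)$ contains $w$ with probability $1-O(M^2)$.
\end{cla}

\begin{proof}
Let $\zeta=\zeta(w)$ be the probability of failure. It is continuous on the connected set $W$, and $\zeta(x)=O(M^2)$. So it is enough to prove that $\zeta=O(M^2+\zeta^2)$ whenever $\zeta$ is below a small constant depending on $d$.

Write $S_i=S_i(w)$. Let $q_i(p)$ be the probability that $p$ and random points of the sets $S_j$, $j\ne i$, span a simplex containing $w$. By exchange, $\sum_iq_i(p)\ge1-\zeta$. By (R), $q_i(p)\le1-\kappa$ for $p\notin S_i$. Define a new partition $C_1,\dots,C_m$ by assigning $p$ to the first $i$ that maximizes $q_i(p)$. On $S_i\setminus C_i$ we have $q_i\le1-\kappa$, while $q_i$ has mean $1-\zeta$ on $S_i$. Hence $\mu(S_i\triangle C_i)=O(\zeta)$ for all $i$, and $\alpha_i:=\mu(C_i)=\frac1m+O(M+\zeta)$.

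On the probability space $C_1\times\dots\times C_m$, let $f$ be the indicator of not containing $w$. Put $\xi=\E f=O(\zeta)$, and let $f_i$ be the conditional expectation of $f$ given the $i$-th vertex. Then $f_i=1-q_i+O(\zeta)$, so
\[f_i\le1-\tfrac1{2m}\ \text{ on }C_i,\qquad f_i\ge\tfrac\kappa2\ \text{ on }C_i\setminus S_i .\]
The second inequality gives $\mu(C_i\setminus S_i)=O(\xi)$ for all $i$, and therefore $\zeta=O(\xi)$. It remains to bound $\xi$.

Let $I_i$ be the probability that $f$ changes from $1$ to $0$ when the $i$-th vertex is resampled, and let $I=\sum I_i$. We estimate $I$ in the spirit of Friedgut, Kalai and Naor \cite{fkn}. In the orthogonal Efron--Stein decomposition $f=\sum_{J\subset[m]}f_J$ we have $I=\sum_J|J|\,\|f_J\|^2$. Hence
\[I\ge2\operatorname{Var}f-\sum_i\operatorname{Var}f_i\ge2\xi-2\xi^2-\E\Big[f\sum_if_i\Big].\]
We have $\sum_if_i\le1-\frac1{4m}$ unless two of the $f_i$ exceed $\frac1{4m^2}$. By independence and Markov's inequality, the latter has probability $O(\xi^2)$. Thus $I\ge(1+\frac1{4m})\xi-O(\xi^2)$.

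Let $N$ be the measure of the simplices that contain $w$ and are not rainbow for $C_1,\dots,C_m$. Consider the event that $m+1$ random points meet all parts and exactly one of their two rainbow simplices contains $w$. It has probability $(m+1)!\,\big(\prod\alpha_i\big)\sum\alpha_iI_i$. When it occurs, exchange shows that some $m$ of the points span a simplex counted by $N$, and the remaining point lies in the one part they miss. So the probability is at most $(m+1)N\max\alpha_i$. Adding the rainbow simplices and using $\sum\alpha_i=1$, we get
\[D(w,\mu)\ge m!\prod_i\alpha_i\cdot\Big(1-\xi+\frac{\min\alpha_i}{\max\alpha_i}\,I\Big)\ge\big(c_d-O(M^2+\zeta^2)\big)\Big(1+\frac\xi{8m}\Big).\]
By \eqref{low}, $\xi=O(M^2+\zeta^2)$, as required.
\end{proof}

A {\em ridge} is a tuple $\tau\in B_3\times\dots\times B_m$.

\begin{cla}\label{cross}
Let $w,w'\in W$, where $w'-w$ is a positive multiple of $e_1$ or of $-e_2$. Apart from a set of measure $O(M^2)$, every pair of a point $p\in S_1(w)\cap S_2(w')$ and a ridge $\tau$ is such that $(p,\tau)^\circ$ meets the segment $ww'$.
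\end{cla}

\begin{proof}
By (R) and Claim~\ref{types}, the following holds outside a set of pairs of measure $O(M^2)$: the simplex $(z_1,z_2,\tau)$ contains $w$ and $w'$, the simplex $(p,z_2,\tau)$ contains $w$, and $(z_1,p,\tau)$ contains $w'$. Take coordinates in the basis $(e_1,e_2,\tau)$. Then $w$ and $w'$ are positive, and $p$ has type $1$ at $w$ and type $2$ at $w'$ in these coordinates too. As $u$ moves from $w$ to $w'$, only one of the ratios $p_i/u_i$ changes, and it is one of the first two. The other of these two is positive and exceeds all ratios with $i\ge3$. At the moment when the first two ratios are equal, $u\in(p,\tau)^\circ$.
\end{proof}

After relabelling, we may assume that the set $U_{12}$ of points of $U$ whose largest coordinate is $p_1$ and whose second largest is $p_2$ has measure at least $M/m^2$. For $s,h\in[0,r]$ put
\[w(s,h)=(e^s,1,e^h,\dots,e^h)\in W .\]
A point $p\in U_{12}$ has type $1$ at $w(s,h)$ if $e^s<p_1/p_2$, and type $2$ if $e^s>p_1/p_2$.

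Fix one of the $L$ values $h\in\{0,\frac rL,\dots,\frac{(L-1)r}L\}$. Let $V$ be the plane spanned by $w(0,h)$ and $e_1$; it contains all $w(s,h)$. Apply Claim~\ref{cross} to $w(0,h)$ and $w(r,h)$. By averaging, there is $p^*\in U_{12}\setminus V$ such that $(p^*,\tau)^\circ$ meets $V$ for a fraction $1-O(M)$ of the ridges. For these ridges, $\tau^\circ$ contains a vector $y(\tau)$ of the affine plane $V-p^*$. The span of a random ridge has dimension $m-2$, so it almost surely meets any given $2$-dimensional subspace trivially. Hence $y(\tau)$ is almost surely unique, and it lies on any given line with probability $0$. Let $z\in V-p^*$ be a planar centerpoint of its distribution, and define $\beta_s(\tau)$ by
\begin{equation}\label{beta}
y(\tau)\in z+\beta_s(\tau)\,e_1+\R\,w(s,h).
\end{equation}
For each $s$, the number $\beta_s$ has either sign with probability at least $\frac13-O(M)$ and is zero with probability $0$. It is an affine function of $e^s$. So we can cut $[0,r]$ into at most $2L$ intervals of length at most $r/L$, on each of which $\beta_s$ has a zero with probability at most $1/L$. We call such an interval $[s,s']$, together with $h$, a {\em window}.

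Fix a window. Call a ridge {\em positive} or {\em negative} if $\beta(\tau)$ is defined and has that sign throughout $[s,s']$. Each kind has probability at least $\frac14$, and the remaining ridges have probability at most $\frac1L+O(M)$. Put
\[w=w(s,h),\qquad w'=w(s',h),\qquad w''=e^{s-s'}\,w(s',h+s'-s).\]
These vectors lie in $W$. The difference $w'-w$ is a positive multiple of $e_1$, and $w''-w$ is a positive multiple of $-e_2$. We define two families of nondegenerate simplices:
\begin{itemize}
\item $\ff_0$ consists of the simplices that contain $w$ and at least one of $w',w''$;
\item $\ff_1$ consists of the simplices $T$ such that $T^\circ$ meets both segments $ww'$ and $ww''$, and meets the half-plane $\R u+\R_{\ge0}z$ for every $u\in ww'$.
\end{itemize}
Both are semialgebraic, hence measurable.

\begin{cla}\label{inter}
The family $\ff=\ff_0\cup\ff_1$ is intersecting.
\end{cla}

\begin{proof}
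The members of $\ff_0$ share the point $w$. Each of them contains one of the two segments, and so it intersects every member of $\ff_1$. Suppose that $T_1,T_2\in\ff_1$ have disjoint interiors. Then some linear functional $\ell$ is positive on $T_1^\circ$ and negative on $T_2^\circ$. Both cones meet $ww'$, so $\ell(u)=0$ for some $u\in ww'$. Both cones meet $\R u+\R_{\ge0}z$, so $\ell(z)$ is both positive and negative, a contradiction.
\end{proof}

Let $G=S_1(w)\cap S_2(w')$, and note that $G\subset S_2(w'')$. Let $Q$ be the set of points outside $G$ whose type at $w$ differs both from their type at $w'$ and from their type at $w''$. Both sets lie in $U$. In passing from $w$ to $w'$ only points of type $1$ can change their type, and in passing from $w$ to $w''$ a type can only change to $2$. So a point $p\in Q$ has type $1$ at $w$, type at least $3$ at $w'$, and type $2$ at $w''$. This implies $p_2>0$ and
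\begin{equation}\label{bad}
e^s<p_1/p_2<e^{s'},\qquad e^h<\max_{j\ge3}p_j/p_2<e^{h+r/L}.
\end{equation}

\begin{cla}\label{count}
There is $\kappa'>0$, depending only on $d$, such that
\[\mu^m(\ff)\ge c_d+\kappa'\mu(G)-mc_d\,\mu(Q)-O(M^2).\]
\end{cla}

\begin{proof}
We count three disjoint kinds of simplices, with their vertices in any order.

First take the simplices that have one vertex of each type at $w$, no vertex in $G\cup Q$, and at most one vertex in $U$. Their vertices keep their types at $w'$ or at $w''$. By Claim~\ref{types}, they belong to $\ff_0$, apart from a set of measure $O(M^2)$. The sets $S_i(w)$ have measures $\frac1m+O(M)$ with sum $1$, so these simplices contribute at least
\[c_d-mc_d\big(\mu(G)+\mu(Q)\big)-O(M^2).\]

For the other two kinds we use the following observation. Let $u,v\in ww'$, where $v\in T^\circ$ and $v=u-te_1$ with $t\ge0$. Suppose that the vertices of $T$ include a positive ridge $\tau$, and let $\beta>0$ be the coefficient in \eqref{beta} at $u$. Then
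\[\beta v+t\,y(\tau)\in T^\circ\cap(\R u+\R_{\ge0}z).\]
In the same way, $T^\circ$ meets this half-plane if $v=u+te_1$ and $T$ includes a negative ridge.

The second kind consists of the simplices $(p,q,\tau)$ with $p\in G$ and either $q\in B_2$ and $\tau$ positive, or $q\in B_1$ and $\tau$ negative. By Claim~\ref{types}, apart from a set of measure $O(M^2)$, the former contain $w$ and the latter contain $w'$ and $w''$. By the observation with $v=w$ or $v=w'$, they then belong to $\ff_1$. They contribute at least
\[mc_d\,(1-1/L)\,\mu(G)-O(M^2).\]

For the third kind, take two independent random ridges. With probability at least $\frac1{16}$ the first is positive and the second is negative. Change the first into the second one vertex at a time. Each intermediate ridge is again random, so all of them are positive or negative with probability $1-O(1/L+M)$. Hence there is an index $k$ with the following property. If $\tau$ is a random ridge and $\tau'$ is obtained by resampling its vertex in $B_k$, then $\tau$ is positive and $\tau'$ is negative with probability at least $\frac1{32m}$.

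For such $\tau,\tau'$ and $p\in G$, consider the simplex $T$ with the $m$ vertices $\{p\}\cup\tau\cup\tau'$. By Claim~\ref{cross}, apart from a set of measure $O(M^2)$, each of the segments $ww'$ and $ww''$ meets both $(p,\tau)^\circ$ and $(p,\tau')^\circ$. These are two different open facets of the cone over $T$, so both segments meet $T^\circ$. As $T$ includes ridges of both signs, the observation gives $T\in\ff_1$. These simplices contribute at least $2\kappa'\mu(G)-O(M^2)$, with $\kappa'>0$ depending only on $d$.

The claim follows by adding the three contributions, provided that $L\ge mc_d/\kappa'$.
\end{proof}

It remains to choose the window. For each of the $L$ values of $h$, the sets $G$ cover $U_{12}$ up to a null set. So their measures, summed over all windows, add up to at least $LM/m^2$. By \eqref{bad}, the sets $Q$ of different windows are disjoint subsets of $U$, so their measures add up to at most $M$. For large $L$, the sum of $\kappa'\mu(G)-mc_d\,\mu(Q)$ over all windows is therefore at least $M$. There are at most $2L^2$ windows, so for one of them
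\[\mu^m(\ff)\ge c_d+\frac M{2L^2}-O(M^2)\ge c_d+\frac M{4L^2}.\]
Together with Claim~\ref{inter}, this proves Theorem~\ref{cont} with $\varepsilon=\min\big(\delta,M/(4L^2)\big)$. \qed

\subsection{Proof of Theorem~\ref{plane}}\label{splane}

The lower bound is a case of Theorem~\ref{main}. For the upper bound we use a version of the stretched grid of Bukh, Matou\v sek and Nivasch \cite{grid}. By passing to subsets, it is enough to bound the density by $0.22995+o(1)$ for $n=k^3$.

Take the points $(i,(4k)^y)$, with {\em column} $i\in[k]$ and {\em row} $y\in[k^2]$. A {\em quadrant} consists of the points in rows at most $y$ and either in columns at most $i$ or in columns at least $i$. The line $Y=3(4k)^y(i+\frac12-X)$ strictly separates the first of these from the other points, and the second is symmetric. Perturb the points into general position, keeping these separations. Let $\ff$ be a nonempty intersecting family. If one member has all its vertices in a quadrant, then every member has a vertex in that quadrant.

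Let $t$ be the lowest top row of a member. For $y>t$, consider the members lying in the rows below $y$. Let $i_y$ be the largest of their leftmost columns and $j_y$ the smallest of their rightmost columns. Then $i_y\le j_y$, and the intervals $[i_y,j_y]$ shrink as $y$ grows, changing at most $2k$ times. Call a column {\em left}, {\em middle} or {\em right} at $y$ according to its position relative to $[i_y,j_y]$.

Consider a member with vertices $p_1,p_2,p_3$ in rows $y_1\le y_2\le y_3$, so that $y_1\le t\le y_3$. We discard the triangles for which two rows coincide, or $y_3=t$, or the interval changes between $y_3$ and $y_3+1$, or some vertex lies in column $i_{y_3}$ or $j_{y_3}$. They form a fraction $O(1/k)$ of all triangles. The remaining members satisfy:
\begin{itemize}
\item at $y_3$, some vertex is left and some vertex is right;
\item at $y_3$, the vertices $p_1,p_2$ are neither both left nor both right;
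\item if $y_2>t$, then $p_1$ is middle at $y_2$.
\end{itemize}
The first condition holds by the definition of the interval at $y_3+1$. The other two hold because, for every $y>t$, each member has a vertex below row $y$ in a column at most $j_y$, and one in a column at least $i_y$.

Let $a,u,b$ be the fractions of left, middle and right columns at a row, and put $e=a-b$. A subscript $2$ or $3$ refers to the row $y_2$ or $y_3$; thus $u_2\ge u_3$. Put $\psi(u)=u^2-\frac23u^3$. Fix the rows and choose the columns at random. According to whether $p_1$ is left, middle or right at $y_3$, the first two conditions hold with probability $b_3(1+u_3)$, $2a_3b_3$ or $a_3(1+u_3)$. So for $y_2\le t$ all conditions hold with probability
\[2a_3b_3(1+2u_3)=\tfrac12-\tfrac32\psi(u_3)-\tfrac12(1+2u_3)e_3^2 .\]
For $y_2>t$ they hold with probability
\begin{align*}
&2a_3b_3u_3+(1+u_3)\big((a_3-a_2)b_3+(b_3-b_2)a_3\big)\\
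&\qquad\le\tfrac12(1-u_3)^2u_3+\tfrac12(1+u_3)\big((1-u_3)(u_2-u_3)+e_3(e_2-e_3)\big)\\
&\qquad\le\tfrac12u_2-\psi(u_3)+\tfrac18(1+u_2)e_2^2 .
\end{align*}
Rescale the rows to $[0,1]$ and integrate over $y_1<y_2<y_3$ with density $6$. Since $(1+u)e^2\le(1+u)(1-u)^2\le1$, the terms involving $e^2$ at row $y$ add up to at most $\frac34t(1-y-2t)_+$. Writing $A=1-y$ and $B=2y-\frac t2$, we find that the density of $\ff$ is at most $\Sigma+o(1)$, where
\[\Sigma=\tfrac32t^2(1-t)+\tfrac38t(1-3t)_+^2+3t\int_t^1\big(Au-B\psi(u)\big)\,dy .\]
To bound $\Sigma$ we use the identities
\[\psi(u)=\tfrac38u-\tfrac1{24}+\tfrac23\big(u-\tfrac14\big)^2(1-u),\qquad\int_t^1\big(A-\tfrac38B\big)_+dy=\tfrac27\big(1-\tfrac{25}{16}t\big)_+^2 .\]

Suppose that $t\le\frac13$. The sum of the first two terms of $\Sigma$ is increasing in $t$, so it is at most $\frac19$. The integrand is at most $\frac1{24}B+(A-\frac38B)_+$. Hence
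\[\Sigma\le\tfrac19+\tfrac18t(1-t)\big(1+\tfrac t2\big)+\tfrac67t\big(1-\tfrac{25}{16}t\big)^2\le\tfrac19+0.033+0.082<0.227 .\]

Now suppose that $t\ge\frac13$. For $0\le\sigma\le\frac38$, the first identity shows that $\sigma u-\psi(u)$ attains its maximum over $[0,1]$ at some $u\le\frac14$. There $\psi(u)\ge\frac56u^2$, so the maximum is at most $0.3\sigma^2$. The maximum is $1$-Lipschitz in $\sigma$, so for all $\sigma\ge0$ it is at most $0.3\sigma^2+\frac79(\sigma-\frac38)_+$. We apply this with $\sigma=A/B$. Bounding the convex function $1/B$ by its chord gives $\int_t^1A^2/B\,dy\le\frac{2(1-t)^3}{3t(4-t)}$, and so
\[\Sigma\le\tfrac32t^2(1-t)+\frac{0.6\,(1-t)^3}{4-t}+\tfrac23t\big(1-\tfrac{25}{16}t\big)_+^2 .\]
For $t\ge0.65$ this is at most $\frac29+0.6\cdot0.35^3/3.35<0.22995$. For $t\le0.65$ we have $\frac{0.6}{4-t}\le0.18$, and expanding gives
\[\Sigma\le0.18+0.127\,t-0.0433\,t^2-0.0523\,t^3 .\]
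This cubic increases on $[0,0.65]$, and its value at $0.65$ is less than $0.2299$. \qed

\section{Open problems}

The planar constant is now confined to an interval of length less than $0.008$, but we have no candidate for its value.

\begin{pro}
Does $f_2(n)/\binom n3$ converge, and if so, to what?
\end{pro}

Our construction uses a single window between two clusters. In high dimensions it may be possible to use many windows at once.

\begin{pro}
Is there $\varepsilon>0$ such that $f_d(n)\ge(1+\varepsilon)^d\,c_d\binom n{d+1}$ for all $d\ge2$ and all large $n$?
\end{pro}

Following \cite{fhk}, one may require any $t$ members of the family to share an interior point. For $t=d+1$ the family is trivial by Helly's theorem, while for $t=2$ we have Theorem~\ref{main}.

\begin{pro}
For which $t$ with $3\le t\le d$ can one guarantee a $t$-wise intersecting family whose density exceeds $c_d$ by a positive constant?
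\end{pro}

\end{document}
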